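\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\GC}{\mathrm{GC}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}
\title{Entropic fluctuations in XY chains:\\ an elementary approach to the large time limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
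\maketitle

{\small\noindent
{\bf Abstract.} We give a short proof of the theorem of Jak\v si\'c, Landon and Pillet on the entropic
functionals of an XY chain whose two halves are prepared at different temperatures. The theorem
expresses the large time limits of these functionals through the scattering matrix of a Jacobi matrix
$h$, and shows that they coincide exactly when $h$ is reflectionless. We obtain all the limits from one
formula of Szeg\H o type, which rests on the cyclicity of the trace and on Plancherel's theorem. We then
reduce the limits to scalar functions of the transmission probability and derive their properties by
one-variable calculus. The proof uses neither stationary scattering theory nor trace inequalities.}

\section{Introduction}

The XY chain is one of the few quantum systems whose entropic functionals, in the sense of
\cite{JOPP}, can be evaluated at large times. Its non-equilibrium steady state (NESS) was constructed
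in \cite{AH,AP}. The functionals were computed by Jak\v si\'c, Landon and Pillet
\cite[Theorem 1.6]{JLP}, and the calculations left out of that paper were supplied in Landon's thesis
\cite{La}. For the full counting statistics the answer is a formula of Levitov-Lesovik type
\cite{LL2} (see also \cite{BD,JOPP} for other free fermion models, and \cite{BBJPP} for a recent
review of the general theory). Our aim is to prove the whole theorem by simpler means.

Sections \ref{sec-conf}--\ref{sec-ness} contain the definitions. The theorem is stated in
Section~\ref{sec-main}, together with a scalar form of the limits. In Section~\ref{sec-rem} we compare
the argument with earlier ones and say what is borrowed. Section~\ref{sec-proofs} contains the proofs.

\subsection{The confined XY chain}\label{sec-conf}

Let $\{J_x\}_{x\in\zz}$ and $\{\lambda_x\}_{x\in\zz}$ be bounded real sequences, with no $J_x$ equal to
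zero, and let $\sigma^{(j)}_x$ be the Pauli matrices at the site $x$. For $M\geq2$ the chain on
$[-M,M]$ has the Hamiltonian
\[
H=\frac12\sum_{-M\le x<M}J_x\left(\sigma_x^{(1)}\sigma_{x+1}^{(1)}+\sigma_x^{(2)}\sigma_{x+1}^{(2)}\right)
+\frac12\sum_{-M\le x\le M}\lambda_x\sigma_x^{(3)}
\]
and the dynamics $A_t=\tau^t(A)=\e^{\ii tH}A\e^{-\ii tH}$. The Hamiltonians $H_l$ and $H_r$ of the
intervals $[-M,0]$ and $[1,M]$ are defined in the same way. Given $\beta_l,\beta_r>0$, put
$S=\beta_lH_l+\beta_rH_r$. The initial state, the entropy production and its time average are
\[
\omega=\frac{\e^{-S}}{\tr\e^{-S}},\qquad \sigma=\ii[H,S],\qquad
\Sigma^t=\frac1t\int_0^t\sigma_u\,\dd u=\frac{S_t-S}{t}.
\]
We write $\omega(A)=\tr(\omega A)$. For $\alpha\in\rr$, the Evans-Searles functional is
$\ES_t(\alpha)=\log\omega(\e^{-\alpha t\Sigma^t})$, and\footnote{In Section 1.1 of \cite{JLP} the
exponents in this definition are misprinted with the opposite sign. We follow Section 2.2 there.
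That section has $\tau^{-t}(\omega)$ in place of $\tau^t(\omega)$, which gives the same value because $H$
and $\omega$ are real matrices.}
\[
e_{p,t}(\alpha)=\begin{cases}
\log\tr\left(\left[\omega^{(1-\alpha)/p}\,\tau^t(\omega)^{2\alpha/p}\,\omega^{(1-\alpha)/p}\right]^{p/2}\right)
&\text{for }0<p<\infty,\\[2mm]
\log\tr\left(\e^{(1-\alpha)\log\omega+\alpha\log\tau^t(\omega)}\right)&\text{for }p=\infty.
\end{cases}
\]
The case $p=2$ is the full counting statistics and the case $p=\infty$ is the variational functional.

\subsection{Thermodynamic limit}

We now mark the objects of the confined chain with the subscript $M$. Let $\cO$ be the
$C^\ast$-algebra generated by the spins on $\zz$. The observable $\sigma$ is local and independent of
$M$. For $A\in\cO$ the limit $\tau^t(A)=\lim_M\tau^t_M(A)$ exists in norm, locally uniformly in $t$, and
defines a strongly continuous automorphism group \cite[Theorem 6.2.4]{BR}. The states $\omega_M$ converge
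on local observables to a state $\omega$ of $\cO$. We define $\Sigma^t=t^{-1}\int_0^t\sigma_u\,\dd u$ and
$\ES_t$ as before. Then $\Sigma^t_M\to\Sigma^t$ in norm, and so
\begin{equation}\label{tdl}
\lim_{M\to\infty}\omega_M\big(\tau_M^u(f(\Sigma_M^t))\big)=\omega\big(\tau^u(f(\Sigma^t))\big)
\end{equation}
for continuous $f$. Finally, $e_{p,t}(\alpha)=\lim_Me_{p,t,M}(\alpha)$. The existence of this last limit
is part of Proposition~\ref{prop-limit}.

\subsection{Operator theory preliminaries}

Let $\{\delta_x\}$ be the standard basis of $\fh=\ell^2(\zz)$ and let $h$ be the Jacobi matrix
\begin{equation}\label{jacobi}
h\delta_x=J_x\delta_{x+1}+\lambda_x\delta_x+J_{x-1}\delta_{x-1}.
\end{equation}
Its compressions to $\ell^2(]-\infty,0])$ and $\ell^2([1,\infty[)$ are $h_l$ and $h_r$. We set
\[
h_0=h_l\oplus h_r,\qquad k=(-\beta_lh_l)\oplus(-\beta_rh_r),\qquad
v=h-h_0=J_0\big(|\delta_0\rangle\langle\delta_1|+|\delta_1\rangle\langle\delta_0|\big).
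\]
The vector $\delta_{0/1}$ is cyclic for $h_{l/r}$. Let $\cE_{l/r}$ be the bounded set on which the
absolutely continuous part of its spectral measure has positive density, and let $\cE=\cE_l\cap\cE_r$.
The spectral theorem identifies the absolutely continuous subspace $\fh_\ac(h_0)$ with
$L^2(\cE_l,\dd E)\oplus L^2(\cE_r,\dd E)$. We regard its elements as vector valued functions of $E$.
The fiber over $E$ is $\cc^2$ if $E\in\cE$, and has dimension at most one otherwise. On this space $h_0$
is multiplication by $E$, and $k$ is multiplication by (the restriction to the fiber of)
\[
k_0(E)=\mathrm{diag}(-\beta_lE,-\beta_rE).
\]
Since $v$ has finite rank, the Kato-Rosenblum theorem \cite[Theorem XI.8]{RS} applies: on $\fh_\ac(h_0)$
the limits $w_\pm=\slim_{t\to\pm\infty}\e^{\ii th}\e^{-\ii th_0}$ exist, they are unitary maps onto
$\fh_\ac(h)$, and $hw_\pm=w_\pm h_0$. The unitary $s=w_+^\ast w_-$ commutes with $h_0$, so it is
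multiplication by a unitary matrix $s(E)$, the scattering matrix. For $E\in\cE$ the transmission
probability is
\[
T(E)=|s_{lr}(E)|^2=|s_{rl}(E)|^2.
\]
One calls $h$ {\em reflectionless} if $T(E)=1$ for almost every $E\in\cE$.

\subsection{The large time limit: NESS}\label{sec-ness}

When $\fh_\ac(h)=\fh$, the NESS $\omega_+(A)=\langle A\rangle_+=\lim_{u\to\infty}\omega(\tau^u(A))$ is
defined for every $A\in\cO$. The standard argument for the existence of $\omega$ and $\omega_+$
(cf.\ \cite{AH,AP}) is recalled at the end of Section~\ref{sec-asym}. By its definition $\omega_+$ is
$\tau^t$-invariant. The Gallavotti-Cohen functional and the correlation function of $\sigma$ are
\[
\GC_t(\alpha)=\log\omega_+(\e^{-\alpha t\Sigma^t}),\qquad
\cC(u)=\big\langle(\sigma_u-\langle\sigma\rangle_+)(\sigma-\langle\sigma\rangle_+)\big\rangle_+.
\]

\subsection{The large time limit: Entropic functionals}\label{sec-main}

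For $E\in\cE$ and $0<p<\infty$, with $k_0=k_0(E)$ and $s=s(E)$, let
\begin{gather*}
K_\alpha(E)=\e^{k_0/2}\e^{\alpha(s^\ast k_0s-k_0)}\e^{k_0/2},\qquad
K_{\alpha,\infty}(E)=\e^{(1-\alpha)k_0+\alpha sk_0s^\ast},\\
K_{\alpha,p}(E)=\left[\e^{(1-\alpha)k_0/p}s\,\e^{2\alpha k_0/p}s^\ast\e^{(1-\alpha)k_0/p}\right]^{p/2}.
\end{gather*}
All three equal $\e^{k_0}$ at $\alpha=0$. We write $|\cE|$ for the Lebesgue measure of $\cE$.

\begin{theorem}[Jak\v si\'c, Landon, Pillet]\label{main}
Assume that $\fh_\ac(h)=\fh$.
\begin{enumerate}[{\rm(1)}]
\item For all $\alpha\in\rr$ and $0<p\le\infty$,
\begin{align*}
e_{p,+}(\alpha)&:=\lim_{t\to\infty}\frac{e_{p,t}(\alpha)}t
=\int_\cE\log\frac{\det(1+K_{\alpha,p}(E))}{\det(1+K_0(E))}\,\frac{\dd E}{2\pi},\\
e_+(\alpha)&:=\lim_{t\to\infty}\frac{\ES_t(\alpha)}t=\lim_{t\to\infty}\frac{\GC_t(\alpha)}t
=\int_\cE\log\frac{\det(1+K_\alpha(E))}{\det(1+K_0(E))}\,\frac{\dd E}{2\pi}.
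\end{align*}
Each of these functions vanishes identically exactly when $|\cE|=0$ or $\beta_l=\beta_r$. These two
cases are excluded in Parts {\rm(2)--(5)}.
\item Each $e_{p,+}$ is real-analytic and strictly convex on $\rr$, with $e_{p,+}(0)=0$,
$e_{p,+}'(0)=-\langle\sigma\rangle_+$ and $e_{p,+}(\alpha)=e_{p,+}(1-\alpha)$.
\item $e_+$ is real-analytic and strictly convex on $\rr$, with $e_+(0)=0$,
$e_+'(0)=-\langle\sigma\rangle_+$ and
\begin{equation}\label{variance}
e_+''(0)=e_{2,+}''(0)=\lim_{t\to\infty}\frac1t\int_0^t\left\{\int_{-t'}^{t'}\cC(u)\,\dd u\right\}\dd t'.
\end{equation}
\item If $h$ is not reflectionless, then $e_+(1)>0$. If it is, then $e_+(\alpha)=e_+(1-\alpha)$ and
\[
e_+(\alpha)=\int_\cE\log\frac{\cosh\big((\beta_l(1-\alpha)+\beta_r\alpha)E/2\big)
\cosh\big((\beta_r(1-\alpha)+\beta_l\alpha)E/2\big)}{\cosh(\beta_lE/2)\cosh(\beta_rE/2)}\,\frac{\dd E}{2\pi}.
\]
\item $e_{p,+}(\alpha)$ is continuous and non-increasing in $p\in\,]0,\infty]$. If $h$ is not
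reflectionless and $\alpha\notin\{0,1\}$, it is strictly decreasing in $p$. If $h$ is reflectionless,
then $e_{p,+}=e_+$ for every $p$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} In \cite{JLP} the inner integral in \eqref{variance} carries a factor $\frac12$.
This is a misprint, as one sees from \eqref{cumulants} below and the fact that $e_+''(0)>0$.

\medskip
Parts (2)--(5) will be read off from a scalar form of the integrands. For $E\in\cE$ put $T=T(E)$ and
\[
\mu=\frac{(\beta_l+\beta_r)E}2,\qquad\xi=\frac{|(\beta_r-\beta_l)E|}2,\qquad\eta=(1-2\alpha)\xi,\qquad
L(\rho)=\log\frac{\cosh\mu+\cosh\rho}{\cosh\mu+\cosh\xi}.
\]
Let $\Psi_p(\rho)=p^2\sinh^2(\rho/p)$ for $p<\infty$, and $\Psi_\infty(\rho)=\rho^2$.

\begin{proposition}\label{prop-scalar}
The two integrands in Theorem \ref{main}\,{\rm(1)} are $L(\rho_p)$ and $L(\rho_+)$, where
$\rho_p,\rho_+\geq0$ are determined by
\begin{align}
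\Psi_p(\rho_p)&=(1-T)\,\Psi_p(\xi)+T\,\Psi_p(\eta),\label{rho-p}\\
\cosh\rho_+&=\cosh\xi\,\cosh(2\alpha\sqrt T\xi)-\sqrt T\,\sinh\xi\,\sinh(2\alpha\sqrt T\xi).\label{rho-plus}
\end{align}
This remains true if $s(E)$ and $s^\ast(E)$ are interchanged.
\end{proposition}

Thus $\rho_p$ is a mean of $\xi$ and $|\eta|$, weighted by the probabilities of reflection and
transmission. The parameter $p$ only selects the type of mean, which explains why it drops out when
there is no reflection.

\subsection{Remarks}\label{sec-rem}

The argument differs from that of \cite{JLP,La} in three places.

First, in \cite{JLP} each functional is differentiated in $\alpha$. This produces four explicit operator
kernels, whose limits must then be recognized as derivatives and integrated back. Here no kernel is
computed. Lemma~\ref{lem-trace} gives a trace identity valid for matrices of every size. We use it once
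for the confined chain and once, in the opposite direction, on the fiber over $E$.

Second, the passage to the fibers is made in \cite{JLP} by the Landauer-B\"uttiker type trace formula
of \cite[Theorem 4.1]{AJPP}, or by an explicit computation \cite{La} (see \cite{N,BSP} for other proofs
of such formulas). The inequality $T>0$ is taken there from the expression of $s(E)$ through boundary
values of Green functions. Here both facts come from one application of Plancherel's theorem,
Lemma~\ref{lem-planch}.

Third, Parts (2)--(5) are derived in \cite{JLP} from the convexity and symmetry of the finite time
functionals, Vitali's theorem, a calculation deferred to \cite{La}, and the Golden-Thompson and
Araki-Lieb-Thirring inequalities with their cases of equality. Formulas \eqref{rho-p} and
\eqref{rho-plus}, together with the limit formula of Proposition~\ref{prop-limit}, make these unnecessary.

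Several ingredients are not new. The determinant formulas of Section~\ref{sec-jw}, and the device in
\eqref{average} of writing $k_t-k$ as a time integral before taking strong limits, are taken from
\cite{JLP} (see also \cite{JOPP}). Lemma~\ref{lem-trace} is a finite difference form of the cyclic
derivative \cite{RSS}. Identities like \eqref{planch} are familiar in the theory of smooth operators and
trace class commutators \cite{Ka,CP}. For $p=2$, \eqref{rho-p} is the Levitov-Lesovik formula \cite{LL2},
and the appearance of $\sqrt T$ in the statistics of an integrated current goes back to \cite{LL1}. The
comparison of means used in Part (5) is classical \cite[Chapter III]{HLP}.

\section{Proofs}\label{sec-proofs}

Throughout, $\fh_\ac(h)=\fh$. For a one-particle operator $q$ we write $q_t=\e^{\ii th}q\e^{-\ii th}$.

\subsection{The Jordan-Wigner transformation}\label{sec-jw}

Let $h_M$, $k_M$ be the compressions of $h$, $k$ to $\ell^2([-M,M])$, and let
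$k_{M,t}=\e^{\ii th_M}k_M\e^{-\ii th_M}$. The Jordan-Wigner transformation \cite{LSM} identifies the
Hilbert space of the confined chain with the fermionic Fock space over $\ell^2([-M,M])$, in such a way that
$H_M=\dd\Gamma(h_M)$ and $S_M=-\dd\Gamma(k_M)$ up to additive constants. The second quantization $\Gamma$
is multiplicative and satisfies $\Gamma(\e^q)=\e^{\dd\Gamma(q)}$ and $\tr\Gamma(q)=\det(1+q)$. Hence
\[
\tau_M^t(\omega_M)=\frac{\Gamma(\e^{k_{M,t}})}{\det(1+\e^{k_M})},\qquad
\e^{-\alpha t\Sigma_M^t}=\Gamma\big(\e^{\alpha(k_{M,t}-k_M)}\big).
\]
For bounded self-adjoint $a,b,c$ define
\[
Q_{\alpha,p}=\left[\e^{(1-\alpha)a/p}\e^{2\alpha b/p}\e^{(1-\alpha)a/p}\right]^{p/2},\qquad
Q_{\alpha,\infty}=\e^{(1-\alpha)a+\alpha b},\qquad
Q_\alpha=\e^{c/2}\e^{\alpha(b-a)}\e^{c/2},
\]
and $F_{\alpha,p}=\log(1+Q_{\alpha,p})$, $F_\alpha=\log(1+Q_\alpha)$. For any function $F$ of $(a,b,c)$ set
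\[
F^\circ(a,b,c)=F(a,a,c),\qquad\Delta F=F-F^\circ.
\]
Since $Q_{\alpha,p}^\circ=\e^a$ and $Q_\alpha^\circ=\e^c$, we obtain
\begin{equation}\label{dets}
\begin{split}
e_{p,t,M}(\alpha)&=\tr\Delta F_{\alpha,p}(k_M,k_{M,t},k_M),\\
\log\omega_M\big(\tau_M^u(\e^{-\alpha t\Sigma_M^t})\big)&=\tr\Delta F_\alpha(k_M,k_{M,t},k_{M,-u}).
\end{split}
\end{equation}

\subsection{A trace identity}

By a {\em triple} we mean three self-adjoint operators of norm at most $\|k\|$ on a common Hilbert
space. Let $\cA$ be the completion of the polynomials in three non-commuting self-adjoint variables
$a,b,c$ in the norm $\sup_X\|P(X)\|$, where $X$ runs over all triples. This is a unital $C^\ast$-algebra.
Each $F\in\cA$ can be evaluated on any triple, and $\|F(X)\|\le\|F\|$. The following properties are clear
for polynomials and pass to uniform limits.
\begin{enumerate}[(i)]
\item $F(UXU^\ast)=UF(X)U^\ast$ for unitary $U$.
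\item If $X_n\to X$ strongly, then $F(X_n)\to F(X)$ strongly.
\item $F$ acts separately on the summands of a direct sum and on the fibers of a direct integral.
\end{enumerate}
Call $F\in\cA$ {\em elementary} if it is obtained from $1,a,b,c$ by finitely many linear combinations,
products and substitutions $F\mapsto f(F)$, with $f$ holomorphic near the spectrum of $F$. The functions
$F_{\alpha,p}$ and $F_\alpha$ are elementary, because the powers and logarithms in them are applied to
positive invertible elements of $\cA$.

\begin{lemma}\label{lem-trace}
For each elementary $F$ there is $G\in\cA$ such that
\[
\tr\Delta F(a,b,c)=\tr\big(G(a,b,c)(b-a)\big)
\]
for all triples of matrices, of any size.
\end{lemma}

\begin{proof}
Write $Y\approx Z$ if $Y,Z\in\cA$ have equal traces on all triples of matrices. We show, by induction on
the construction of $F$, that for every $Y\in\cA$ there is $G\in\cA$ with $Y\Delta F\approx G\,(b-a)$.
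This holds for $F=1,a,b,c$, where $\Delta F$ is $0$ or $b-a$, and it is preserved by linear combinations.
It is preserved by products because
\[
Y\Delta(F_1F_2)=Y(\Delta F_1)F_2+YF_1^\circ\Delta F_2\approx(F_2Y)\Delta F_1+(YF_1^\circ)\Delta F_2.
\]
Finally, $F\mapsto F^\circ$ is a continuous unital homomorphism of $\cA$. So the spectrum of $F^\circ$
lies in that of $F$, and $f(F)^\circ=f(F^\circ)$. By Cauchy's formula and the resolvent identity,
\[
Y\Delta(f(F))=\oint f(z)\,Y(z-F)^{-1}(\Delta F)(z-F^\circ)^{-1}\frac{\dd z}{2\pi\ii}\approx Y'\Delta F,
\]
where $Y'=\oint f(z)(z-F^\circ)^{-1}Y(z-F)^{-1}\frac{\dd z}{2\pi\ii}$ belongs to $\cA$.
\end{proof}

\subsection{Asymptotic observables}\label{sec-asym}

Let $q$ be either $k$ or the orthogonal projection onto $\ell^2([1,\infty[)$. It commutes with $h_0$ and
acts on $\fh_\ac(h_0)$ by the matrix $q(E)=k_0(E)$ or $q(E)=\mathrm{diag}(0,1)$. Every $\psi\in\fh$ is of
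the form $w_\pm\chi$, and
\[
\|q_t\psi-\e^{\ii th}\e^{-\ii th_0}q\chi\|=\|q(\e^{-\ii th}\psi-\e^{-\ii th_0}\chi)\|\to0
\qquad(t\to\pm\infty).
\]
Hence $q_\pm=\slim_{t\to\pm\infty}q_t$ exists and equals $w_\pm qw_\pm^\ast$. In the representation
$\hat\psi=w_-^\ast\psi$ of $\fh$, the operators $h$, $q_-$ and $q_+$ are therefore multiplication by $E$,
$q(E)$ and $s^\ast(E)q(E)s(E)$.

\begin{lemma}\label{lem-planch}
\begin{enumerate}[{\rm(1)}]
\item Write the finite rank operator $\ii[h,q]=\ii[v,q]$ as a finite sum $\sum_j|f_j\rangle\langle g_j|$.
For almost every $E$,
\begin{equation}\label{planch}
s^\ast(E)q(E)s(E)-q(E)=2\pi\sum_j|\hat f_j(E)\rangle\langle\hat g_j(E)|.
\end{equation}
\item $T(E)>0$ for almost every $E\in\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\psi,\chi\in\fh$ such that $\hat\psi$ and $\hat\chi$ are bounded. For $f\in\fh$, the function
$t\mapsto\langle\psi,\e^{\ii th}f\rangle$ is the Fourier transform of the square integrable function
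$\langle\hat\psi(E),\hat f(E)\rangle$. We integrate the derivative of $q_t$ and apply Plancherel's theorem:
\begin{align*}
\langle\psi,(q_+-q_-)\chi\rangle
&=\sum_j\int_\rr\langle\psi,\e^{\ii th}f_j\rangle\,\overline{\langle\chi,\e^{\ii th}g_j\rangle}\,\dd t\\
&=2\pi\sum_j\int\langle\hat\psi(E),\hat f_j(E)\rangle\langle\hat g_j(E),\hat\chi(E)\rangle\,\dd E.
\end{align*}
Since $\hat\psi$ and $\hat\chi$ are arbitrary bounded functions, \eqref{planch} follows.

(2) By \eqref{jacobi} and $J_x\neq0$, every $\hat\delta_x(E)$ lies in the span of $\hat\delta_0(E)$ and
$\hat\delta_1(E)$, for almost every $E$. The $\delta_x$ form a basis of $\fh$, so these two vectors span
almost every fiber. They are thus linearly independent for almost every $E\in\cE$. When $q$ is the
projection, the right side of \eqref{planch} is
\[
2\pi\ii J_0\big(|\hat\delta_0(E)\rangle\langle\hat\delta_1(E)|-|\hat\delta_1(E)\rangle\langle\hat\delta_0(E)|\big),
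\]
which is non-zero for such $E$. So $s(E)$ does not commute with $\mathrm{diag}(0,1)$, that is, $T(E)>0$.
\end{proof}

\noindent{\bf Remark.} Extended by zero to $\fh$, the operators $h_M$ and $k_M$ converge strongly to $h$
and $k$, and so $k_{M,t}\to k_t$ strongly. This gives the existence of $\omega$ and $\omega_+$. Indeed,
split a local observable into its even and odd parts under conjugation by $\prod_x\sigma^{(3)}_x$. The
quasi-free state $\omega_M\circ\tau^u_M$ vanishes on the odd part. The even part is a polynomial in the
fermionic operators which does not depend on $M$. By Wick's rule its expectation is a fixed polynomial
in the matrix elements of $(1+\e^{-k_{M,-u}})^{-1}$, and these converge as $M\to\infty$ and then
$u\to\infty$. The limits extend to $\cO$ by density.

\subsection{The limit formula}

Let $X(E)$ be the triple $\big(k_0(E),\,s^\ast(E)k_0(E)s(E),\,k_0(E)\big)$ on the fiber over $E$.

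\begin{proposition}\label{prop-limit}
Let $F$ be elementary. For $t>0$ and $u\geq0$ the limits
\[
N_F(t,u)=\lim_{M\to\infty}\tr\Delta F(k_M,k_{M,t},k_{M,-u}),\qquad N_F(t,\infty)=\lim_{u\to\infty}N_F(t,u)
\]
exist, and for every $u\in[0,\infty]$,
\[
\lim_{t\to\infty}\frac{N_F(t,u)}t=\int_\cE\tr\Delta F(X(E))\,\frac{\dd E}{2\pi}.
\]
\end{proposition}

\begin{proof}
Let $G$ be given by Lemma~\ref{lem-trace}, and write $\varphi=\ii[v,k]=\sum_j|f_j\rangle\langle g_j|$.
For $M\geq2$ we have $\ii[h_M,k_M]=\varphi$, and so
$k_{M,t}-k_M=t\int_0^1\e^{\ii\theta th_M}\varphi\,\e^{-\ii\theta th_M}\dd\theta$. By (i) and the cyclicity
of the trace,
\begin{equation}\label{average}
\frac1t\tr\Delta F(k_M,k_{M,t},k_{M,-u})
=\int_0^1\tr\big(G(k_{M,-\theta t},\,k_{M,(1-\theta)t},\,k_{M,-u-\theta t})\,\varphi\big)\,\dd\theta.
\end{equation}
By (iii) we may extend the operators on the right by zero to $\fh$. The integrand is bounded by $\|G\|$
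times the trace norm of $\varphi$. Since $\varphi$ has finite rank, (ii) shows that the integrand converges
whenever the three arguments of $G$ converge strongly. By dominated convergence we may thus let
$M\to\infty$, then (if desired) $u\to\infty$, and then $t\to\infty$. For $0<\theta<1$ the arguments end up at
$(k_-,k_+,k_-)$ in either case. This triple has the fibers $X(E)$, and therefore
\begin{align*}
\lim_{t\to\infty}\frac{N_F(t,u)}t&=\sum_j\langle g_j,G(k_-,k_+,k_-)f_j\rangle
=\int\sum_j\langle\hat g_j(E),G(X(E))\hat f_j(E)\rangle\,\dd E\\
&=\int\tr\Big(G(X(E))\big(s^\ast(E)k_0(E)s(E)-k_0(E)\big)\Big)\frac{\dd E}{2\pi}
=\int\tr\Delta F(X(E))\,\frac{\dd E}{2\pi}.
\end{align*}
The last two steps are \eqref{planch} and Lemma~\ref{lem-trace}. Outside $\cE$ the fiber has dimension at
most one, so that $s^\ast k_0s=k_0$ and the integrand vanishes.
\end{proof}

\subsection{Main results}

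\begin{proof}[Proof of Proposition \ref{prop-scalar}]
Each of the matrices $K$ in question is $Q_{\alpha,p}$ or $Q_\alpha$ evaluated at $a=c=k_0(E)$ and
$b=U^\ast aU$, where $U$ is $s(E)$ or $s^\ast(E)$. If $T\xi=0$, then $b=a$ and $\rho_p=\rho_+=\xi$, and the
claim is trivial. Otherwise we can write
\[
a=-\mu+\xi A,\qquad b=-\mu+\xi B,\qquad B-A=2\sqrt T\,C,
\]
with $A=\pm\mathrm{diag}(1,-1)$ and $B=U^\ast AU$. Computing with the entries of $U$ gives
$\frac12\tr(AB)=1-2T$. It follows that $\frac12\tr C^2=1$ and $\frac12\tr(AC)=-\sqrt T$. Thus $A,B,C$ are
traceless with square $1$. In particular $\e^{yA}=\cosh y+A\sinh y$, and similarly for $B$ and $C$, whence
\begin{align*}
\tfrac12\tr(\e^{yA}\e^{zB})&=(1-T)\cosh(y+z)+T\cosh(y-z),\\
\tfrac12\tr(\e^{yA}\e^{zC})&=\cosh y\cosh z-\sqrt T\sinh y\sinh z.
\end{align*}
The matrix $K$ is positive with determinant $\e^{-2\mu}$. So its eigenvalues are $\e^{-\mu\pm\rho}$ for
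some $\rho\geq0$, and
\[
\det(1+K)=2\e^{-\mu}(\cosh\mu+\cosh\rho).
\]
For $K_0$ we have $\rho=\xi$. Hence the integrand is $L(\rho)$, and it remains to find $\rho$.

For $Q_\alpha$ we have $\cosh\rho=\frac12\tr(\e^{\xi A}\e^{2\alpha\sqrt T\xi C})$, which is
\eqref{rho-plus}. For $Q_{\alpha,p}$ with $p<\infty$, the trace of $(\e^\mu K)^{2/p}$ gives
\begin{equation}\label{cosh}
\cosh(2\rho/p)=\tfrac12\tr\big(\e^{2(1-\alpha)\xi A/p}\e^{2\alpha\xi B/p}\big)
=(1-T)\cosh(2\xi/p)+T\cosh(2\eta/p),
\end{equation}
which is \eqref{rho-p}. For $p=\infty$ we have
$\rho^2=\frac12\xi^2\tr\big(((1-\alpha)A+\alpha B)^2\big)=(1-T)\xi^2+T\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\em Part} (1). By \eqref{tdl} and \eqref{dets},
\[
e_{p,t}(\alpha)=N_{F_{\alpha,p}}(t,0),\qquad\ES_t(\alpha)=N_{F_\alpha}(t,0),\qquad
\GC_t(\alpha)=N_{F_\alpha}(t,\infty).
\]
Proposition~\ref{prop-limit} gives the stated limits, except that $s$ and $s^\ast$ are interchanged in
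$K_{\alpha,p}$. By Proposition~\ref{prop-scalar} this makes no difference, and
\begin{equation}\label{scalar}
e_{p,+}(\alpha)=\int_\cE L(\rho_p)\frac{\dd E}{2\pi},\qquad e_+(\alpha)=\int_\cE L(\rho_+)\frac{\dd E}{2\pi}.
\end{equation}
These vanish if $|\cE|=0$ or $\beta_l=\beta_r$. The converse follows from the strict convexity proved
below. From now on $|\cE|>0$ and $\beta_l\neq\beta_r$. Then $\xi>0$ and, by Lemma~\ref{lem-planch}\,(2),
$T>0$ almost everywhere on $\cE$. We consider only such $E$.

\medskip\noindent
{\em Regularity.} The function $\Psi_p(\rho)=\rho^2+\rho^4/(3p^2)+\cdots$ is entire in $(1/p,\rho^2)$, and
its derivative in $\rho^2$ is at least $1$ for real $\rho$. By the implicit function theorem $\rho_p^2$, and
with it $\cosh\rho_p$, is real-analytic in $(1/p,\alpha,\xi,T)$. This includes the points where $1/p=0$
or $T\in\{0,1\}$. So both integrands in \eqref{scalar} are real-analytic in $(1/p,\alpha,\mu,\xi,\sqrt T)$.
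The last three variables stay in a compact set as $E$ runs over the bounded set $\cE$. Hence the integrals
are real-analytic in $\alpha$ and continuous in $p\in\,]0,\infty]$, and may be differentiated under the
integral sign.

\medskip\noindent
{\em Convexity and symmetry in Parts} (2) {\em and} (3). By \eqref{rho-plus}, $\cosh\mu+\cosh\rho_+$ is a
linear combination of $1$ and $\e^{\pm2\alpha\sqrt T\xi}$ with strictly positive coefficients. The second
$\alpha$-derivative of its logarithm is the variance of a non-constant random variable. Hence $e_+''>0$.

By \eqref{rho-p}, $\rho_p$ is a strictly increasing function of $|\eta|=|1-2\alpha|\xi$. This gives
$e_{p,+}(\alpha)=e_{p,+}(1-\alpha)$. We claim that $\rho_p$ is convex in $\eta$, and so in $\alpha$. This is
clear if $T=1$ or $p=\infty$. Otherwise put $y=2\eta/p$ and $z=2\rho_p/p$, so that \eqref{cosh} reads
$\cosh z=\kappa+T\cosh y$ with a constant $\kappa>1-T$. Then $z>0$, and two differentiations in $y$ give
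\begin{align*}
z''\sinh^3z&=T\cosh y\,\sinh^2z-T^2\sinh^2y\,\cosh z\\
&=T\big((\kappa+T)^2-1\big)\cosh y+\kappa T^2(\cosh y-1)^2>0.
\end{align*}
The function $L$ is strictly increasing on $[0,\infty[$. It is strictly convex because $\log\cosh$ is and
\begin{equation}\label{product}
\cosh\mu+\cosh\rho=2\cosh\frac{\mu+\rho}2\,\cosh\frac{\mu-\rho}2.
\end{equation}
Since $\alpha\mapsto\rho_p$ is convex and is constant on no interval, $L(\rho_p)$ is strictly convex in
$\alpha$, and so is $e_{p,+}$.

\medskip\noindent
{\em Values and derivatives at $0$ in Parts} (2) {\em and} (3). At $\alpha=0$, \eqref{rho-p} gives
$\rho_p=\xi$ and $\partial_\alpha\rho_p=-2T\xi$ for every $p$. By \eqref{rho-plus} and \eqref{cosh}, both
$\cosh\rho_+$ and $\cosh\rho_2$ are equal to
\[
\cosh\xi-2\alpha T\xi\sinh\xi+2\alpha^2T\xi^2\cosh\xi+O(\alpha^3).
\]
Hence $e_{p,+}(0)=e_+(0)=0$, $e_{p,+}'(0)=e_+'(0)$ and $e_{2,+}''(0)=e_+''(0)$.

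To identify these numbers, let $n=(1+\e^{-c})^{-1}$ and consider the elementary functions
\[
D_1=n\,(b-a),\qquad D_2=n\,(b-a)(1-n)(b-a),
\]
for which $\Delta D_j=D_j$. On any triple of matrices,
\[
\partial_\alpha\tr\Delta F_\alpha=\partial_\alpha\log\det(1+\e^c\e^{\alpha(b-a)})
=\tr\Big(\big(1-(1+\e^c\e^{\alpha(b-a)})^{-1}\big)(b-a)\Big),
\]
and so $\tr D_j=\partial_\alpha^j\tr\Delta F_\alpha|_{\alpha=0}$ for $j=1,2$. On the triple $X(E)$ these are
the derivatives of the integrand of $e_+$. On $(k_M,k_{M,t},k_{M,-u})$ they are, by \eqref{dets}, the mean and
the variance of $-t\Sigma^t_M$ in the state $\omega_M\circ\tau_M^u$. By \eqref{tdl} and the invariance of
$\omega_+$, we get $N_{D_1}(t,\infty)=-t\langle\sigma\rangle_+$ and
\begin{equation}\label{cumulants}
N_{D_2}(t,\infty)=\int_0^t\!\!\int_0^t\cC(u-u')\,\dd u\,\dd u'
=\int_0^t\left\{\int_{-t'}^{t'}\cC(u)\,\dd u\right\}\dd t'.
\end{equation}
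Proposition~\ref{prop-limit}, applied to $D_1$ and $D_2$, now yields $e_+'(0)=-\langle\sigma\rangle_+$ and
\eqref{variance}.

\medskip\noindent
{\em Part} (4). At $\alpha=1$, \eqref{rho-plus} can be written as
\[
\cosh\rho_+-\cosh\xi=\cosh\xi\,\sinh(2\sqrt T\xi)\left(\tanh(\sqrt T\xi)-\sqrt T\tanh\xi\right).
\]
This vanishes for $T=1$. It is positive for $0<T<1$, because $\tanh$ is strictly concave on $[0,\infty[$.
So $e_+(1)>0$ if $h$ is not reflectionless. For $T=1$, \eqref{rho-p} and \eqref{rho-plus} give
$\rho_+=\rho_p=|\eta|$ for all $\alpha$ and $p$. For reflectionless $h$ we thus have $e_+=e_{p,+}$, which is
symmetric, and \eqref{product} turns $L(|\eta|)$ into the stated integrand.

\medskip\noindent
{\em Part} (5). Only the monotonicity remains. Let $0<p<p'\le\infty$. For $\rho>0$ the quotient
$\Psi_p''(\rho)/\Psi_p'(\rho)=(2/p)\coth(2\rho/p)$ decreases strictly in $p$, down to its value $1/\rho$ at
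$p=\infty$. Hence $\Psi_p'/\Psi_{p'}'$ is strictly increasing, that is, $\Psi_p\circ\Psi_{p'}^{-1}$ is
strictly convex on $[0,\infty[$. Applying this function to \eqref{rho-p}, written for $p'$, we obtain
\[
\Psi_p(\rho_{p'})\le(1-T)\,\Psi_p(\xi)+T\,\Psi_p(\eta)=\Psi_p(\rho_p).
\]
So $L(\rho_{p'})\le L(\rho_p)$. The inequality is strict if $0<T<1$ and $|\eta|\neq\xi$, and the latter
condition means $\alpha\notin\{0,1\}$. Integration over $\cE$ completes the proof.
\end{proof}

\end{document}
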